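\documentclass[11pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A direct proof of the B\"acklund transformation between the stationary
Veselov--Novikov and modified Veselov--Novikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferapontov found that isothermally asymptotic surfaces are governed both by the
stationary Veselov--Novikov (VN) equation and by its modified version (mVN), and
deduced a B\"acklund transformation between the two. We prove this
transformation by two short identities between scalar functions, without
constructing the surface, its conormal or the VN linear problem. The same
identities show that locally every solution of the stationary VN equation is
obtained in this way.
\end{abstract}

\section{Introduction}

The Veselov--Novikov (VN) equation \cite{Nizhnik}, \cite{VesNov} and the
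modified Veselov--Novikov (mVN) equation \cite{Bogdanov} extend KdV and mKdV to
two space variables. We are concerned with their time-independent solutions.

\medskip
\noindent{\bf Stationary VN}:
\begin{equation}\label{VN}
(u_{xx}-3vu)_x=(u_{yy}-3wu)_y,\qquad v_y=u_x,\qquad w_x=u_y .
\end{equation}
{\bf Stationary mVN}:
\begin{equation}\label{mVN}
\begin{gathered}
p_{xxx}-2Vp_x-pV_x=p_{yyy}-2Wp_y-pW_y,\\
V_y=3pp_x,\qquad W_x=3pp_y .
\end{gathered}
\end{equation}
The link between them is the linear system
\begin{equation}\label{r}
r_{xx}=pr_y+\tfrac12(V-p_y)r,\qquad r_{yy}=pr_x+\tfrac12(W-p_x)r .
\end{equation}
Four independent solutions ${\bf r}=(r_0,r_1,r_2,r_3)$ of (\ref{r}) are
homogeneous coordinates of a surface in $P^3$. The surfaces which admit such a
description are called isothermally asymptotic.

All functions below are real and smooth on a simply connected domain, and
$\ln r_0$ stands for $\ln|r_0|$. The main result of Ferapontov's paper
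\cite{Fer} can be stated as follows.

\begin{theorem}\label{main}
{\rm (a)} System (\ref{r}) has four independent solutions if and only if
$p,V,W$ satisfy (\ref{mVN}).

{\rm (b)} Let $p,V,W$ satisfy (\ref{mVN}) and let $r_0$ be any solution of
(\ref{r}). Then, wherever $r_0\ne0$, the functions
\begin{equation}\label{B}
\begin{gathered}
u=p^2-2(\ln r_0)_{xy},\\
v=\tfrac23V-2(\ln r_0)_{xx},\qquad w=\tfrac23W-2(\ln r_0)_{yy}
\end{gathered}
\end{equation}
satisfy (\ref{VN}).

{\rm (c)} Complete $r_0$ to a basis of solutions of (\ref{r}). Then $u$ is the
Lelieuvre potential of the surface $R=(r_1,r_2,r_3)/r_0$. That is, after $R$ is
multiplied by a suitable constant, there is a vector function $\nu$ such that
$$
R_x=\nu\times\nu_x,\qquad R_y=-\nu\times\nu_y,\qquad \nu_{xy}=u\nu .
$$
\end{theorem}

Parts (a) and (c) are classical computations \cite{Wilczynski}, \cite{Lane},
\cite{Lelieuvre}. The substance of the theorem is the B\"acklund transformation
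(b). Its proof in \cite{Fer} passes through (a) and (c). One constructs the
surface and its conormal $\nu$, expands $\nu_{xx}$ and $\nu_{yy}$ in the frame
$\nu,\nu_x,\nu_y$, and determines the six coefficients. One then verifies that
$\nu$ solves the third order linear problem of the VN equation, and finally
obtains (\ref{VN}) as the compatibility condition of that problem. We know of no
other proof. Accounts of the subject are given in \cite{Fer2} and
\cite[Ch.~9]{RS}; the VN flow of the conormal was introduced in \cite{KonPin}.

Our proof of (b) needs none of these steps. It uses the single function $r_0$
and the Leibniz rule, and is organized around the substitution
$$
x\leftrightarrow y,\qquad V\leftrightarrow W,\qquad v\leftrightarrow w,
$$
which we call the {\it mirror}. The mirror preserves (\ref{VN})--(\ref{B}), so
each consequence of these equations comes with its mirror image. An expression
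equal to its mirror image will be called {\it symmetric}. The first equation in
(\ref{VN}) says that $(u_{xx}-3vu)_x$ is symmetric, and we write this expression
in a form in which the symmetry is visible.

In sect.2 we recall the proof of (a). The new proof of (b) occupies sect.3 and
is independent of the other sections. In sect.4 we verify (c). Sect.5 is a
supplement. The two equations are described in \cite{Fer} as equivalent, but
only the passage from (\ref{mVN}) to (\ref{VN}) is carried out there, and we
show that the formulae of sect.3 also give the way back.

\section{The Wilczynski system and the stationary mVN equation}

Put $A=\frac12(V-p_y)$ and $B=\frac12(W-p_x)$. Equations (\ref{r}) amount to a
linear first order system for $(r,r_x,r_y,r_{xy})$, whose only nontrivial
integrability condition is $(r_{xx})_{yy}=(r_{yy})_{xx}$. By (\ref{r}),
\begin{align*}
(r_{xx})_{yy}={}&p^2r_{xy}+(3pp_y+pA)r_x+(V_y+pB)r_y\\
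&+(A_{yy}+pB_y+2p_yB+AB)r .
\end{align*}
Subtracting the mirror image, we see that every solution of (\ref{r}) satisfies
\begin{equation}\label{cross}
(V_y-3pp_x)r_y-(W_x-3pp_y)r_x+\tfrac12(V_{yy}-W_{xx}+E)r=0,
\end{equation}
where $E$ is the left side of the first equation in (\ref{mVN}) minus its right
side. By the Frobenius theorem there are four independent solutions exactly when
the three coefficients in (\ref{cross}) vanish. The vanishing of the first two
gives $V_{yy}=\frac32(p^2)_{xy}=W_{xx}$, so the third condition reduces to
$E=0$. This proves (a).

\section{The affine Codazzi equations and the stationary VN equation}

We use the following quantities, all of which occur in \cite{Fer}:
$$
a=-2(\ln r_0)_x,\quad b=-2(\ln r_0)_y,\qquad P=p_x+ap,\quad Q=p_y+bp .
$$
The mirror exchanges $a$ with $b$ and $P$ with $Q$. Since $a_y=b_x$, the
operators $\partial_x+a$ and $\partial_y+b$ commute. Applying both to $p$ gives
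the symmetric function
$$
S=Q_x+aQ=P_y+bP .
$$
Equations (\ref{r}) for $r_0$ read
\begin{equation}\label{VW}
V=Q+\tfrac12a^2-a_x,\qquad W=P+\tfrac12b^2-b_y,
\end{equation}
so that (\ref{B}) becomes
\begin{equation}\label{uvw}
u=p^2+a_y,\qquad 3v=2Q+a^2+a_x,\qquad 3w=2P+b^2+b_y .
\end{equation}

{\bf The first order equations.} By (\ref{B}),
\begin{equation}\label{first}
v_y-u_x=\tfrac23(V_y-3pp_x).
\end{equation}
Hence $v_y=u_x$, and likewise $w_x=u_y$. Inserting (\ref{uvw}) into $3v_y=3u_x$
gives $2Q_y+2a(u-p^2)+(u-p^2)_x=3u_x$. This equation and its mirror image are
\begin{equation}\label{C}
u_x-au=Q_y-pP,\qquad u_y-bu=P_x-pQ .
\end{equation}
They are a form of the Codazzi equations of affine surface theory.

\medskip
{\bf The third order equation.} We use the factorization
$\partial_x^2-a^2-a_x=(\partial_x+a)(\partial_x-a)$, familiar from the Miura
transformation \cite{Miura}. Together with (\ref{uvw}) and the first equation in
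(\ref{C}) it gives
\begin{align*}
u_{xx}-3vu+2uQ&=(\partial_x+a)(u_x-au)\\
&=(\partial_x+a)(Q_y-pP)=S_y-a_yQ-P^2-pP_x .
\end{align*}
By the second equation in (\ref{C}),
\begin{equation}\label{pu}
a_yQ+pP_x=(u-p^2)Q+p(u_y-bu+pQ)=(pu)_y .
\end{equation}
This yields the first identity:
\begin{equation}\label{I1}
u_{xx}-3vu=(S-pu)_y-(P^2+2uQ).
\end{equation}
The second comes from substituting $P_x=u_y-bu+pQ$ and $Q_x=S-aQ$:
\begin{equation}\label{I2}
\tfrac12(P^2+2uQ)_x=P(u_y-bu)+Q(u_x-au)+pPQ+uS .
\end{equation}
Now differentiate (\ref{I1}) with respect to $x$. The term $(S-pu)_{xy}$ is
symmetric, and so is the right side of (\ref{I2}). Therefore $(u_{xx}-3vu)_x$ is
symmetric, which proves (b).

\medskip
{\bf Remark.} The argument uses only that $\partial_x$ and $\partial_y$ are
commuting derivations. It applies unchanged to complex conjugate $x,y$, and $p$
and $u$ may have zeros.

\medskip
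{\bf Affine spheres} correspond to $r_0=\sqrt p$, in which case $P=Q=S=0$. Then
(\ref{C}) says that $pu$ is a constant $-c$. This is the Tzitzeica equation
$(\ln p)_{xy}=p^2+c/p$. Identity (\ref{I1}) and its mirror image reduce to
$u_{xx}=3vu$, $u_{yy}=3wu$, in agreement with \cite{Fer}.

\section{The Lelieuvre potential}

By (\ref{r}), the vector $R=(r_1,r_2,r_3)/r_0$ satisfies
\begin{equation}\label{R}
R_{xx}=aR_x+pR_y,\qquad R_{yy}=pR_x+bR_y .
\end{equation}
The first order system of sect.2 has traceless matrices, so
$$
\det({\bf r},{\bf r}_x,{\bf r}_y,{\bf r}_{xy})=r_0^4\det(R_x,R_y,R_{xy})
$$
is a nonzero constant. Multiply $R$ by a constant to make it equal to $1$, and
put $\nu=r_0^2\,R_x\times R_y$, as in \cite{Fer}. Since $(r_0^2)_x=-ar_0^2$ and
$(r_0^2)_y=-br_0^2$, equations (\ref{R}) give
$$
\nu_x=r_0^2\,R_x\times R_{xy},\qquad \nu_y=r_0^2\,R_{xy}\times R_y .
$$
The rule $(X\times Y)\times(X\times Z)=\det(X,Y,Z)X$ now shows that
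$\nu\times\nu_x=R_x$ and $\nu\times\nu_y=-R_y$. Finally, by the $x$-derivative
of the second equation in (\ref{R}),
$$
\nu_{xy}=r_0^2\,R_x\times(R_{xyy}-bR_{xy})=r_0^2\,R_x\times(PR_x+uR_y)=u\nu .
$$
This proves (c) and completes the proof of Theorem \ref{main}.

\medskip
{\bf Remark.} The linear problem on which the proof in \cite{Fer} rests has not
been needed, but it is easily recovered. Differentiating $\nu_x$ in the same way
with respect to $x$ gives $\nu_{xx}-a\nu_x=Q\nu-p\nu_y$. Applying
$\partial_x+a$, we find
$$
\nu_{xxx}-3v\nu_x=(S-pu)\nu-Q\nu_x-P\nu_y .
$$
The operator acting on $\nu$ on the right is symmetric, so the left side equals
$\nu_{yyy}-3w\nu_y$.

\section{Inversion of the B\"acklund transformation}

\begin{theorem}
Near any point, every solution $u,v,w$ of (\ref{VN}) has the form (\ref{B}),
where $p,V,W$ solve (\ref{mVN}) and $r_0$ is a positive solution of (\ref{r}).
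\end{theorem}

To see this, we read the formulae of sect.3 as equations for six unknown
functions $a,b,p,P,Q,H$, with $S$ standing for $H+pu$:
\begin{equation}\label{inv}
\begin{aligned}
a_x&=3v-a^2-2Q, & b_y&=3w-b^2-2P,\\
a_y&=u-p^2, & b_x&=u-p^2,\\
p_x&=P-ap, & p_y&=Q-bp,\\
Q_x&=S-aQ, & P_y&=S-bP,\\
Q_y&=u_x-au+pP, & P_x&=u_y-bu+pQ,\\
H_y&=u_{xx}-3vu+P^2+2uQ,\quad & H_x&=u_{yy}-3wu+Q^2+2uP .
\end{aligned}
\end{equation}
This system prescribes both first derivatives of each unknown and is preserved
by the mirror. It is therefore enough to check the integrability conditions for
$a,p,Q,H$. When derivatives are computed by means of (\ref{inv}), relations
(\ref{pu}) and (\ref{I2}) hold identically, and we obtain
\begin{align*}
(a_x)_y-(a_y)_x&=(3v_y-2u_x-2pp_x)-(u_x-2pp_x)=3(v_y-u_x),\\
(p_x)_y&=H+p^3+abp-aQ-bP=(p_y)_x,\\
(Q_x)_y&=H_y+pP_x-aQ_y=(Q_y)_x,\\
(H_y)_x-(H_x)_y&=(u_{xx}-3vu)_x-(u_{yy}-3wu)_y .
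\end{align*}
The third line uses (\ref{pu}) and the fourth uses (\ref{I2}). Thus the
integrability conditions of (\ref{inv}) are exactly (\ref{VN}). By the Frobenius
theorem, (\ref{inv}) has a local solution with any prescribed values at the
given point.

Since $a_y=b_x$, there is a function $r_0>0$ with $a=-2(\ln r_0)_x$ and
$b=-2(\ln r_0)_y$. Define $V,W$ by (\ref{VW}). Then $r_0$ solves (\ref{r}), and
the first two rows of (\ref{inv}) give (\ref{B}). The last two equations in
(\ref{mVN}) follow from (\ref{first}) and its mirror image. Relation
(\ref{cross}) with $r=r_0$ then gives $E=0$, which completes the proof.

Together with Theorem \ref{main}, this shows that locally the Lelieuvre
potentials of isothermally asymptotic surfaces, in the coordinates of (\ref{r}),
are precisely the functions $u$ which occur in solutions of the stationary VN
equation.

\end{document}
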